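\documentclass{amsproc}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{DProblem}{The decoding problem}

\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem{exam}{Example}
\newtheorem{rem}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}

\title[List decoding in logarithmic space]{List decoding of Reed--Solomon and \\
capacity-achieving codes in logarithmic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give deterministic decoders for polynomial codes which work in logarithmic space.
Over fields of polynomial size, Reed--Solomon codes are decoded up to half the minimum distance,
and list decoded arbitrarily close to the Johnson radius. Folded Reed--Solomon codes are list decoded
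arbitrarily close to capacity, and so are certain explicit codes over a fixed alphabet.
The bound available before, from general linear algebra, was the square of the logarithm.
The main step reduces the interpolation stage of decoding to products of matrices of a fixed order.
\end{abstract}

\maketitle

\section{Introduction}
Decoding a Reed--Solomon code means recovering a polynomial of low degree from a corrupted table
of its values. This problem underlies much of algebraic coding theory, and is a standard tool
in computational complexity, see \cite{vadhan}.

Decoding up to half the minimum distance in polynomial time goes back to the 1960s, see \cite{berl}.
Sudan \cite{sudan} showed that more errors can be corrected if the decoder outputs a list.
Guruswami and Sudan \cite{gs} reached the Johnson radius $1-\sqrt{R}$, where $R$ is the rate.
Guruswami and Rudra \cite{gr} proved that folded Reed--Solomon codes can be list decoded
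arbitrarily close to the capacity $1-R$. A simpler decoder for these codes was found in \cite{vadhan,gw}.

Each of these decoders starts with a structured linear system, whose size is proportional to the
length $n$ of the code. Such systems are solved in almost linear time, see \cite{cjnsv,kn}, by algorithms which keep
whole polynomials in memory. Small memory is obtained by ignoring the structure.
General linear algebra has circuits of depth $O(\log^2 n)$, see \cite{bgh,chistov,mulmuley}, and so can be done
in space $O(\log^2 n)$ and time $n^{O(\log n)}$ by \cite{borodin}.
As far as we know, it has remained open whether space $O(\log n)$ suffices for any of these decoding problems.

Andrews and Wigderson \cite[Sect.\;1.1]{aw} ask which problems of polynomial algebra, decoding among them,
escape the depth $\log^2 n$ of general linear algebra. They compute resultants and greatest common divisors
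by arithmetic circuits of constant depth. Triangular Toeplitz systems were treated earlier by Bini \cite{bini84}.
However, the usual decoders need Pad\'{e} approximants, and Ferman \cite{ferman} has recently shown that
these have no arithmetic circuits of constant depth and polynomial size.
List decoding needs their generalization to several unknown polynomials.

Another approach is to change the code. Codes built from expander graphs can be uniquely decoded
from a constant fraction of errors in logarithmic space, see \cite{spielman,gk}.
Cook and Moshkovitz \cite{cm} construct codes which are uniquely decodable in time $n^{1+o(1)}$ and space $n^{o(1)}$.
Fathollahi, Ron-Zewi and Wootters \cite{frw} extend this study of simultaneous bounds on time and space
to list decoding up to capacity.

Below we show that the three classical decoding problems are solvable in deterministic logarithmic space,
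and deduce the same for capacity-achieving codes over a fixed alphabet.
The running time is then polynomial, although of a large degree.
The method is as follows. A Toeplitz matrix acts as a multiplication followed by a truncation.
We replace the truncation by the inverse of a second order difference operator which depends on a parameter $\theta$.
For $\theta\neq 0$ the new problem is a recurrence of a fixed order, and can be run in small memory.
The original problem corresponds to $\theta=0$, and is recovered exactly by interpolation.
The ingredients have a history. The analogy between truncation and summation along a geometric progression
belongs to the theory of Baxter operators \cite{rota}, similar smoothings of a step function occur in the
periodic Schur process \cite{schur}, and removing a parameter by interpolation is due to Bini \cite{bini80}.

Section 2 fixes the model of computation, and recalls the codes and their known decoding radii.
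The interpolation problem is solved in general form in section 3. The solution is applied to
Reed--Solomon codes in section 4, to folded Reed--Solomon codes in section 5,
and to codes over a fixed alphabet in section 6.

\section{Preliminaries}
\subsection{Logarithmic space}
All algorithms are deterministic, with a read-only input and a write-only output.
Let $\F=\F_q$ be a finite field of characteristic $p$, presented by an irreducible polynomial over $\F_p$.
Polynomials are given by full lists of coefficients. Integer parameters, including $q$, are written in unary.
Thus, for a code of length $n$ over $\F_q$, \emph{logarithmic space} means $O(\log n+\log q)$ bits of
work memory. This is $O(\log n)$ in the usual range $q\leqslant n^{O(1)}$.
Implied constants depend only on the quantities declared to be fixed. Fixed real parameters are taken to be rational.

We use the standard fact that a composition of a fixed number of maps computable in logarithmic space
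is computable in logarithmic space. One stage of a composition may apply the same map to polynomially many arguments.

If $B$ is polynomially bounded, then the least extension $\E$ of $\F$ with at least $B$ elements has at most $qB$ elements.
It is found by an exhaustive search for an irreducible polynomial.
An element of $\E$ occupies logarithmically many bits. So we can enumerate $\E$,
perform the field operations, and extract $p$-th roots in it.

\begin{lem}\label{L:Tools}
The following can be computed in logarithmic space:
\begin{enumerate}
\item[(a)] the sum and the product of a list of matrices of a fixed order, whose entries are polynomials
in at most two variables;
\item[(b)] the polynomial of least degree with given values at given distinct points;
\item[(c)] a given number of initial terms in the expansion of a quotient of two polynomials in one variable,
at zero or at infinity.
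\end{enumerate}
\end{lem}
\begin{proof}
(a) For matrices with constant entries we keep the running sum or product in memory.
In general, an entry $F$ of the result has polynomially bounded degree. Take $\E$ with $|\E|-1>\deg F$.
The values of $F$ are found from the constant case. The coefficient of $x^i$ in $F$ equals
$-\sum_{x\in\E^\ast} F(x)x^{-i}$, and this formula is applied to each variable.

(b) Lagrange's formula is a sum of products.

(c) After removing powers of the variable, and reversing the polynomials in the case of infinity,
it suffices to invert a polynomial $u(t)$ with $u(0)=1$. We have
$1/u\equiv\sum_{i<N}(1-u)^i \pmod{t^N}$, and (a) applies.
\end{proof}

\subsection{Mosaic Toeplitz matrices}
\begin{defin}
A square matrix $M$ is called \emph{$r$-mosaic} if its index set is split into at most $r$ consecutive intervals,
the same for rows and columns, so that every block is a Toeplitz matrix. The splitting is a part of the input.
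\end{defin}
A leading principal submatrix of an $r$-mosaic matrix is $r$-mosaic.
Let the intervals have lengths $n_1$, \ldots, $n_r$, and let $N\geqslant n_1+\dots+n_r$.
We label rows and columns by pairs $(\mu,k)$ with $1\leqslant\mu\leqslant r$, $0\leqslant k<n_\mu$. Then
\begin{equation}\label{Symbol}
M_{(\mu,k),(\nu,l)} = a^{\mu\nu}_{k-l},\qquad\quad a(z)=\sum_{|k|<N}\big(a^{\mu\nu}_k\big)_{\mu,\nu=1}^r\, z^k,
\end{equation}
where the coefficients which do not occur in $M$ are set to zero. The $r\times r$ matrix $a(z)$ is called the symbol of $M$.

\subsection{The decoding problem}\label{ss:DP}
A code of length $n$ over an alphabet $\Sigma$ is an injective map from a set of messages to $\Sigma^n$.
If there are $|\Sigma|^{Rn}$ messages, then $R$ is called the rate.

\begin{DProblem}
Given a word $y\in\Sigma^n$ and an integer $A\leqslant n$, list all messages whose codewords
agree with $y$ in at least $A$ positions.
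\end{DProblem}

In \emph{list recovery} we are given $\ell$ words, and a position is counted if the codeword agrees there
with at least one of them.

All our codes can be encoded in logarithmic space. So it suffices to produce, in logarithmic space, a list of
\emph{candidates} which contains all solutions. One more stage encodes each candidate, counts agreements,
and removes wrong and repeated entries.

We recall the codes and the ranges in which they are classically decoded in polynomial time.
In both examples, messages are polynomials $f\in\F[x]$ of degree less than $k$.

\begin{exam}[\textbf{Reed--Solomon codes}]\label{E:RS}
Let $\alpha_1$, \ldots, $\alpha_n\in\F$ be distinct, and $1\leqslant k\leqslant n$.
The codeword of $f$ is $(f(\alpha_1),\dots,f(\alpha_n))$, and $R=k/n$.
The decoding problem has at most one solution if $A\geqslant (n+k)/2$.
It is solved in \cite{gs} for $A>\sqrt{(k-1)n}$.
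\end{exam}

\begin{exam}[\textbf{Folded Reed--Solomon codes}]\label{E:FRS}
Let $\gamma\in\F^\ast$ have order at least $mn$, and $1\leqslant k\leqslant mn$.
The alphabet is $\F^m$, the codeword of $f$ consists of the symbols
\begin{equation*}
\big(f(\gamma^{mi}),\,f(\gamma^{mi+1}),\,\dots,\,f(\gamma^{mi+m-1})\big),\qquad 0\leqslant i<n,
\end{equation*}
and $R=k/(mn)$. For fixed $\eps>0$ and large $m$ the decoding problem is solved in \cite{gr} for $A\geqslant(R+\eps)n$.
The threshold $R$ cannot be lowered for any family of codes with lists of polynomial size.
\end{exam}

\section{Solving the interpolation problem}
\begin{theo}\label{T1}
Let $r$ be fixed. Given $N$ and an $r$-mosaic matrix $M$ over $\F$ of order at most $N$,
one can compute in logarithmic space the powers $M^m$, $0\leqslant m\leqslant N$, the characteristic polynomial of $M$,
and a non-zero vector in the kernel of $M$ if $\det M=0$.
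\end{theo}

\begin{theo}\label{T2}
Let $r$ be fixed, and let each of the indices $i$, $j$ take at most $r$ values.
Given polynomials $F_{ij}\in\F[x]$, monic polynomials $G_i\in\F[x]$, and positive integers $d_j$ such that
$\sum_j d_j>\sum_i\deg G_i$, one can compute in logarithmic space polynomials $u_j\in\F[x]$, not all zero, with
\begin{equation}\label{Congr}
\deg u_j<d_j \ \text{ for all } j,\qquad\quad \sum_j F_{ij}\,u_j\equiv 0 \pmod{G_i}\ \text{ for all } i.
\end{equation}
\end{theo}

\begin{proof}[Proof of Theorem~\ref{T1}]
We may assume that there are exactly $r$ intervals, and use the notation \eqref{Symbol}. Put
\begin{equation*}
K=N^2+N,\qquad\quad D=(2N+2)\cdot 4K(4K+1).
\end{equation*}
Let $\E$ be the least extension of $\F$ with at least $D+2K(2K+1)+2$ elements. Let $\E'$ be a quadratic extension of $\E$,
and choose $c\in\E'\setminus\E$. We call $\theta\in\E^\ast$ \emph{admissible} if the order of $\theta^2$ exceeds $2K$.
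The equations $\theta^{2j}=1$, $1\leqslant j\leqslant 2K$, have at most $2K(2K+1)$ solutions altogether.
So there are at least $D+1$ admissible elements.

\smallskip
\emph{Step 1: deformation of the truncation.}
For $1\leqslant\mu\leqslant r$ and $k\in\Z$ define
\begin{equation}\label{Lambda}
\lambda_{\mu,k}(\theta)=\big(1-c\,\theta^{2k+1}\big)\big(1-c\,\theta^{2n_\mu-2k-1}\big).
\end{equation}
Both exponents are odd, and hence non-zero. For $e>0$ the rational functions
\begin{equation}\label{Factors}
\frac{1}{1-c\,\theta^{e}},\qquad\qquad \frac{1}{1-c\,\theta^{-e}}=\frac{\theta^e}{\theta^e-c}
\end{equation}
take the values $1$ and $0$ at $\theta=0$, respectively.
Therefore $1/\lambda_{\mu,k}$ is regular at $\theta=0$. Its value there is $1$ if $0\leqslant k<n_\mu$, and $0$ otherwise.

Take a row $(\mu,k)$, a column $(\nu,l)$, and $1\leqslant m\leqslant N$. Consider the rational function
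\begin{equation}\label{Phi}
\phi(\theta)=\sum\ \prod_{i=1}^m a^{\mu_i\mu_{i-1}}_{k_i-k_{i-1}}\ \prod_{i=0}^m\frac{1}{\lambda_{\mu_i,k_i}(\theta)}.
\end{equation}
The sum runs over all sequences $(\mu_i,k_i)\in\{1,\dots,r\}\times\Z$ with $(\mu_0,k_0)=(\nu,l)$,
$(\mu_m,k_m)=(\mu,k)$, and $|k_i-k_{i-1}|<N$.
At $\theta=0$ only the sequences which stay in the index set of $M$ survive. Thus,
\begin{equation}\label{Phi0}
\phi(0)=(M^m)_{(\mu,k),(\nu,l)}.
\end{equation}

In \eqref{Phi} we have $|k_i|<K$. So every term is a constant times a product of at most $2N+2$
fractions \eqref{Factors} with $e\leqslant 4K$. The denominator of each fraction divides
\begin{equation*}
W(\theta)=\prod_{e=1}^{4K}(1-c\,\theta^e)(\theta^e-c),\qquad \deg W=4K(4K+1),
\end{equation*}
and the degree of its numerator does not exceed that of its denominator.
Hence $W^{2N+2}\phi$ is a polynomial over $\E'$ of degree at most $D$.
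Since $c\notin\E$, the polynomial $W$ has no zeros in $\E$. In particular, $W(0)\neq0$.
By Lemma~\ref{L:Tools}(b), the value \eqref{Phi0} is computed in logarithmic space from
the values of $\phi$ at $D+1$ admissible points.

\smallskip
\emph{Step 2: the difference equation.}
Now let $\theta$ be an admissible element, $\tau=\theta^2$, and let $J>2K$ be the order of $\tau$.
Let $\mathbf{e}_1$, \ldots, $\mathbf{e}_r$ be the standard basis vectors.
Define a linear operator $L$ on $\E'[z,z^{-1}]^r$ by $L(z^k \mathbf{e}_\mu)=\lambda_{\mu,k}(\theta)\,z^k\mathbf{e}_\mu$
for all $\mu$ and $k$. It is invertible, because $c\notin\E$. Expanding \eqref{Lambda}, we find
\begin{gather*}
(L\psi)(z)=U\psi(z)-c\,\theta\,\psi(\tau z)-V\psi(\tau^{-1}z),\\
U=\diag\big(1+c^2\theta^{2n_\mu}\big),\qquad V=\diag\big(c\,\theta^{2n_\mu-1}\big).
\end{gather*}
Put
\begin{equation*}
b(z)=z^l\mathbf{e}_\nu,\qquad \psi_0=L^{-1}b,\qquad \psi_i=L^{-1}(a\,\psi_{i-1}),\qquad \psi=\sum_{i\geqslant0}t^i\psi_i,
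\end{equation*}
where $t$ is a formal variable. By \eqref{Phi}, $\phi(\theta)$ is the coefficient of $z^k\mathbf{e}_\mu$ in $\psi_m$.
All exponents of $z$ in $\psi_m$ lie strictly between $-K$ and $K$, so they are distinct modulo $J$.
Also, $J$ is prime to $p$. Therefore, with $v_j=\psi(\tau^j)\in\E'[[t]]^r$,
\begin{equation}\label{DFT}
\phi(\theta)=\text{the coefficient of $t^m\mathbf{e}_\mu$ in }\ \frac{1}{J}\sum_{j=0}^{J-1}\tau^{-jk}v_j .
\end{equation}
The series $\psi$ satisfies $L\psi=b+t\,a\,\psi$. At $z=\tau^j$ this reads
\begin{equation}\label{Rec}
c\,\theta\,v_{j+1}=\big(U-t\,a(\tau^j)\big)v_j-Vv_{j-1}-b(\tau^j),\qquad\quad v_{j+J}=v_j .
\end{equation}

\smallskip
\emph{Step 3: solution of the recurrence.}
Let $w_j$ be the column formed by $v_j$ and $v_{j-1}$. Then \eqref{Rec} has the form $w_{j+1}=C_j(t)w_j+g_j$, where
\begin{equation*}
C_j(t)=\begin{pmatrix}(c\theta)^{-1}\big(U-t\,a(\tau^j)\big)&-(c\theta)^{-1}V\\ 1_r&0\end{pmatrix},\qquad
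g_j=\begin{pmatrix}-(c\theta)^{-1}b(\tau^j)\\0\end{pmatrix}.
\end{equation*}
Hence $w_j=P_j(t)w_0+h_j(t)$ for $0\leqslant j\leqslant J$, where
\begin{equation*}
\begin{pmatrix}P_j&h_j\\0&1\end{pmatrix}=
\begin{pmatrix}C_{j-1}&g_{j-1}\\0&1\end{pmatrix}\cdots\begin{pmatrix}C_{0}&g_{0}\\0&1\end{pmatrix}.
\end{equation*}
These are products of fewer than $|\E|$ polynomial matrices of the fixed order $2r+1$.
They are computed by Lemma~\ref{L:Tools}(a). Periodicity gives
\begin{equation}\label{Period}
\big(1_{2r}-P_J(t)\big)w_0=h_J(t).
\end{equation}
The matrix $C=C_j(0)$ does not depend on $j$. It is a direct sum of $2\times2$ matrices with the characteristic polynomials
\begin{equation*}
\big(x-(c\theta)^{-1}\big)\big(x-c\,\theta^{2n_\mu-1}\big),\qquad 1\leqslant\mu\leqslant r.
\end{equation*}
So no eigenvalue of $C$ lies in $\E$. On the other hand, all $J$-th roots of unity are powers of $\tau$, and lie in $\E$.
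Thus $1_{2r}-P_J(0)=1_{2r}-C^J$ is invertible, and \eqref{Period} determines $w_0$.
By Cramer's rule in the fixed order $2r$ and Lemma~\ref{L:Tools}(c), we compute $w_0$, and then all $v_j$,
modulo $t^{N+1}$. Then \eqref{DFT} gives $\phi(\theta)$.

The whole procedure has a fixed number of stages, applied to polynomially many choices of $\theta$, $m$, a row and a column.
So the powers of $M$ are computed in logarithmic space.

\smallskip
\emph{Step 4: the characteristic polynomial and the kernel.}
We use Chistov's identity \cite{chistov}. Let $M_s$ be the leading principal submatrix of $M$ of order $s$.
By Cramer's rule, the $(s,s)$ entry of $(1_s-tM_s)^{-1}$ equals $\det(1_{s-1}-tM_{s-1})/\det(1_s-tM_s)$. Hence
\begin{equation*}
\frac{1}{\det(1-tM)}\equiv\prod_{s}\ \sum_{m=0}^N t^m (M_s^m)_{s,s}\pmod{t^{N+1}}.
\end{equation*}
Every $M_s$ is $r$-mosaic, so the right hand side is computed by Steps 1--3 and Lemma~\ref{L:Tools}.
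Inverting it, we obtain $\det(1-tM)$, and so the characteristic polynomial $\chi$.

Let $\det M=0$, and write $\chi(x)=x^e\chi_1(x)$ with $e\geqslant1$ and $\chi_1(0)\neq0$.
The matrix $\chi_1(M)$ is non-zero, since it acts on $\ker M$ as multiplication by $\chi_1(0)$.
By the Cayley--Hamilton theorem, $M^e\chi_1(M)=0$.
The matrices $M^i\chi_1(M)$, $i\leqslant e$, are linear combinations of the powers already computed.
Take the largest $i$ for which this matrix is non-zero. Any of its non-zero columns lies in $\ker M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The reduction to a mosaic matrix is standard, see \cite{cjnsv}.
A polynomial $F$ is divisible by $G_i$ if and only if the expansion of $F/G_i$ at infinity contains no term $x^k$ with
$-\deg G_i\leqslant k\leqslant-1$. Indeed, a non-zero remainder divided by $G_i$ has its leading term in this range.
So \eqref{Congr} is a homogeneous linear system for the coefficients of the $u_j$.
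Its rows are labelled by $(i,k)$ with $-\deg G_i\leqslant k\leqslant-1$, and its columns by $(j,l)$ with $0\leqslant l<d_j$.
The corresponding entry is the coefficient of $x^{k-l}$ in $F_{ij}/G_i$, which is computed by Lemma~\ref{L:Tools}(c).
For given $i$ and $j$ these entries form a Toeplitz block.

There are more columns than rows. We append a block of zero rows, and obtain a singular square matrix.
With the common refinement of its row and column partitions, this matrix is $2r$-mosaic.
Theorem~\ref{T1} gives a non-zero vector in its kernel.
\end{proof}

\begin{exam}
Let $r=1$, $n_1=N=2$, and $a(z)=a_{-1}z^{-1}+a_0+a_1z$. For the upper left entry of $M^2$ the function \eqref{Phi} is
\begin{equation*}
\phi(\theta)=\frac{1}{\lambda^2}\bigg(\frac{a_0^2+a_{-1}a_1}{\lambda}
+\frac{a_1a_{-1}\,\theta}{(\theta-c)(1-c\,\theta^5)}\bigg),\qquad \lambda=(1-c\,\theta)(1-c\,\theta^3).
\end{equation*}
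The last fraction comes from the sequence $0,-1,0$, which leaves the index set.
It vanishes at $\theta=0$, and $\phi(0)=a_0^2+a_{-1}a_1$, in agreement with \eqref{Phi0}.
\end{exam}

\section{Decoding problem for Reed--Solomon codes}
In this section the input consists of $\F$, the points $\alpha_1$, \ldots, $\alpha_n$, the dimension $k$,
and a word $(y_1,\dots,y_n)\in\F^n$, see Example~\ref{E:RS}.

\begin{theo}[Unique decoding]\label{T:Unique}
The decoding problem for Reed--Solomon codes with $A\geqslant(n+k)/2$ is solvable in logarithmic space.
\end{theo}

\begin{theo}[List decoding]\label{T:List}
Let $\eps>0$ be fixed. The decoding problem for Reed--Solomon codes with $A\geqslant n\sqrt{R+\eps}$, where $R=k/n$,
is solvable in logarithmic space.
\end{theo}

In both proofs $G=\prod_i(x-\alpha_i)$, and $Y$ is the polynomial of degree less than $n$ with $Y(\alpha_i)=y_i$.
They are computed by Lemma~\ref{L:Tools}.

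\subsection{Proof of Theorem~\ref{T:Unique} (Unique decoding)}
We use the Welch--Berlekamp equation \cite{wb}. By Theorem~\ref{T2} we find $u_0$, $u_1$, not both zero, with
\begin{equation*}
u_0+u_1Y\equiv0\pmod G,\qquad \deg u_0<A,\qquad \deg u_1<n-A+1 .
\end{equation*}
Let $f$ be a solution of the decoding problem. The polynomial $u_0+u_1f$ has at least $A$ zeros.
Its degree is less than $A$, because $n-A+k-1<A$. So it vanishes, whence $u_1\neq0$ and $f=-u_0/u_1$.
Thus, the only candidate is the polynomial part of $-u_0/u_1$, which is found by Lemma~\ref{L:Tools}(c). \qed

\subsection{Example: BCH and Reed--Muller codes}
The narrow-sense binary BCH code of length $n=2^a-1$ and designed distance $\delta$ is contained in a Reed--Solomon code
over $\F_{2^a}$ of dimension $n-\delta+1$. A Reed--Muller code over $\F_q$ of length $n=q^a$ and minimum distance $\delta$
is contained in a Reed--Solomon code over $\F_{q^a}$ of dimension $n-\delta+1$, see \cite{pw}.
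In both cases Theorem~\ref{T:Unique} restores a codeword from fewer than $\delta/2$ errors in space $O(\log n)$.

\subsection{Proof of Theorem~\ref{T:List} (List decoding)}
\emph{Interpolation.} We follow \cite{gs}, with the conditions written as congruences as in \cite{zga}. Put
\begin{equation*}
s=\lceil2/\eps\rceil,\qquad \kappa=k+\eps n/2,\qquad d_j=\lceil sA-j\kappa\rceil,\quad 0\leqslant j\leqslant\ell,
\end{equation*}
where $\ell$ is the largest integer less than $sA/\kappa$. Then $\ell<2s/\eps$ is bounded.
For $Q(x,y)=\sum_{j=0}^\ell u_j(x)y^j$ let $Q^{(i)}=\sum_{j\geqslant i}\binom{j}{i}u_jy^{j-i}$ denote the Hasse derivatives in $y$.
Consider the system
\begin{equation}\label{GS}
\deg u_j<d_j,\qquad\quad Q^{(i)}(x,Y(x))\equiv0\pmod{G^{s-i}},\quad 0\leqslant i<s.
\end{equation}
We have $n^2\geqslant A^2\geqslant\kappa n+\eps n^2/2$, and so $A^2\geqslant\kappa n(1+1/s)$.
Comparing the sum with an integral, we get
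\begin{equation*}
\sum_{j=0}^\ell d_j>\frac{(sA)^2}{2\kappa}\geqslant\frac{ns(s+1)}{2}=\sum_{i=0}^{s-1}\deg G^{s-i}.
\end{equation*}
So Theorem~\ref{T2} gives a solution $Q\neq0$ of \eqref{GS}.

Let $f$ be a solution of the decoding problem. Since $d_j\leqslant sA-jk$, all polynomials $Q^{(i)}(x,f(x))$
have degree less than $sA$. By \eqref{GS} and the Taylor formula
$Q(x,f)=\sum_iQ^{(i)}(x,Y)(f-Y)^i$, the polynomial $Q(x,f)$ has a zero of order at least $s$ at every point of agreement.
Hence $Q(x,f)=0$.

\smallskip
\emph{A formula for the roots.} We use a residue formula in the manner of Furstenberg \cite{furst};
such formulas were applied to factoring in small depth in \cite{bkrrss}.
Let $\mu\leqslant\ell$ be the multiplicity of $y-f$ in $Q$, and let $P\geqslant1$ be the largest power of $p$ dividing $\mu$.
Differentiating $Q=\sum_{i\geqslant\mu}Q^{(i)}(x,f)(y-f)^i$, we find
\begin{equation*}
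Q^{(\mu-P)}=(y-f)^PH(x,y),\qquad H(x,f)=\binom{\mu}{P}Q^{(\mu)}(x,f),
\end{equation*}
with $H\in\F[x,y]$. By Lucas' theorem, $\binom{\mu}{P}\equiv\mu/P\not\equiv0 \pmod p$.
So $H(x,f)$ is a non-zero polynomial of degree less than $sA$.
Let $\E$ be the least extension of $\F$ with at least $sA$ elements. There is $\xi\in\E$ such that
$H(\xi,\eta)\neq0$, where $\eta=f(\xi)$. Put
\begin{equation}\label{Shift}
T(x,y)=Q^{(\mu-P)}(\xi+x,\eta+y),\qquad\quad g(x)=f(\xi+x)-\eta.
\end{equation}
Then $g(0)=0$, and $T=(y^P-g^P)\widetilde{H}$, where $\widetilde{H}$ is a polynomial with $\widetilde{H}(0,0)\neq0$. In particular,
\begin{equation}\label{Test}
T(0,y)=y^Ph(y),\qquad h(0)\neq0.
\end{equation}
Thus $T$ is invertible in the ring $\E((y))[[x]]$. Let $\res$ denote the coefficient of $y^{-1}$, which lies in $\E[[x]]$.
The series $(y^P-g^P)y^{P-1}/T=y^{P-1}/\widetilde{H}$ contains no negative powers of $y$, and so has zero residue.
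The series $\res(y^{P-1}/T)$ has the non-zero constant term $1/h(0)$. Therefore
\begin{equation}\label{Root}
g(x)^P=\frac{\res\big(y^{2P-1}/T\big)}{\res\big(y^{P-1}/T\big)}.
\end{equation}
If $g=\sum_{i<k}g_ix^i$, then $g^P=\sum_{i<k}g_i^Px^{iP}$. So the right hand side of \eqref{Root} modulo $x^{Pk}$
determines $g$, and then $f(x)=\eta+g(x-\xi)$.

\smallskip
\emph{The list of candidates.} We enumerate all $\mu$ from $1$ to $\ell$ and all pairs $(\xi,\eta)\in\E^2$.
For each choice we form $T$ by \eqref{Shift}, and keep it if \eqref{Test} holds.
The difference $T(0,y)-T(x,y)$ is divisible by $x$, so the geometric series gives
\begin{equation*}
\res\frac{y^j}{T}\equiv\sum_{i=0}^{Pk-1}\big[y^{P(i+1)-j-1}\big]\,
\frac{\big(T(0,y)-T(x,y)\big)^i}{h(y)^{i+1}}\pmod{x^{Pk}},\qquad j\geqslant0,
\end{equation*}
where $[y^e]$ extracts a coefficient. Here $1/h$ may be truncated modulo $y^{P^2k}$.
So the right hand side of \eqref{Root} modulo $x^{Pk}$ is computed by Lemma~\ref{L:Tools}.
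We define $g_i$, $i<k$, as the $P$-th root of its coefficient of $x^{iP}$, and output $\eta+g(x-\xi)$ as a candidate
if it lies in $\F[x]$. As shown above, every solution appears among these candidates. \qed

\section{Decoding problem for folded Reed--Solomon codes}
Now the input consists of $\F$, $\gamma$, $m$, $n$, $k$ from Example~\ref{E:FRS}, and $\ell$ received words.
The case $\ell=1$ is the decoding problem.

\begin{theo}[Folded codes]\label{T:Folded}
Let $\eps>0$ and $\ell\geqslant1$ be fixed, and $s=\lceil(\ell+1)/\eps\rceil$.
For folded Reed--Solomon codes with $m\geqslant s^2$, list recovery from $\ell$ words with $A\geqslant(R+\eps)n$
is solvable in logarithmic space.
\end{theo}

\subsection{Proof of Theorem~\ref{T:Folded} (Folded codes)}
\emph{Interpolation.} We use the linear interpolation polynomial of \cite{vadhan,gw}.
Let $(y^{\nu}_{i,0},\dots,y^{\nu}_{i,m-1})$ be the $i$-th symbol of the $\nu$-th word. Put $m'=m-s+1$.
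Let $G$ be the monic polynomial whose roots are the $nm'$ distinct points $\gamma^{mi+j}$, $0\leqslant i<n$, $0\leqslant j<m'$.
Define polynomials $Y_{\nu,l}$ by interpolation at these points:
\begin{equation*}
Y_{\nu,l}(\gamma^{mi+j})=y^{\nu}_{i,j+l-1},\qquad 1\leqslant\nu\leqslant\ell,\quad 1\leqslant l\leqslant s.
\end{equation*}
Put $d=\lceil\ell nm'/s\rceil$ and $d_0=d+k-1$. Since $d_0+sd>\ell\deg G$, Theorem~\ref{T2} gives
$u_0$, \ldots, $u_s$, not all zero, with $\deg u_0<d_0$, $\deg u_l<d$ for $l\geqslant1$, and
\begin{equation*}
u_0+\sum_{l=1}^su_lY_{\nu,l}\equiv0\pmod G,\qquad 1\leqslant\nu\leqslant\ell.
\end{equation*}
We claim that every solution $f$ satisfies
\begin{equation}\label{FunEq}
u_0(x)+\sum_{l=1}^su_l(x)f(\gamma^{l-1}x)=0.
\end{equation}
Indeed, the left hand side has degree less than $d_0$, and every position of agreement gives $m'$ of its zeros.
From $m\geqslant s^2$ we get $m\leqslant(1+1/s)m'$, and so $k=Rmn\leqslant(R+1/s)nm'$. Hence
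\begin{equation*}
d_0<\frac{\ell nm'}{s}+k\leqslant\Big(R+\frac{\ell+1}{s}\Big)nm'\leqslant Am',
\end{equation*}
which proves \eqref{FunEq}.

\smallskip
\emph{The list of candidates.} If $u_1=\dots=u_s=0$, then $u_0\neq0$, and there are no solutions.
Otherwise let $h\geqslant1$ be the largest index with $u_h\neq0$. Let $\E$ be the least extension of $\F$ with more than $kd$ elements.
By search we find $\xi\in\E^\ast$ such that $u_h(\xi\gamma^j)\neq0$ for $0\leqslant j<k$; at most $k(d-1)$ non-zero elements fail this test.
By \eqref{FunEq}, the values $v_j=f(\xi\gamma^j)$ satisfy
\begin{equation*}
v_{j+h-1}=-\frac{1}{u_h(\xi\gamma^j)}\bigg(u_0(\xi\gamma^j)+\sum_{l=1}^{h-1}u_l(\xi\gamma^j)\,v_{j+l-1}\bigg),\qquad 0\leqslant j<k.
\end{equation*}
We enumerate all initial vectors $(v_0,\dots,v_{h-2})\in\E^{h-1}$. For each of them we run this recurrence,
keeping only the last $h-1$ values in memory, and obtain $v_0$, \ldots, $v_{k-1}$.
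The points $\xi\gamma^j$, $0\leqslant j<k$, are distinct. So Lemma~\ref{L:Tools}(b) gives a polynomial of degree less than $k$
with these values, which we output as a candidate if it lies in $\F[x]$.
Every solution appears among these candidates. \qed

\section{Decoding problem over a fixed alphabet}
The alphabet of a folded code grows with the length. It is reduced as in \cite{gr}, by concatenation
and the redistribution of symbols due to Alon, Edmonds and Luby \cite{ael}.
We only need an inner code with a description of logarithmic size.

\begin{theo}[Fixed alphabet]\label{T:Alphabet}
Let $R,\,\eps>0$ with $R+\eps<1$ be fixed. There exist a finite alphabet and an infinite family of codes over it,
of rate at least $R$, with the following property. For the code of length $N$, the encoding map is computable,
and the decoding problem with $A\geqslant(R+\eps)N$ is solvable, in space $O(\log N)$.
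\end{theo}

\subsection{Proof of Theorem~\ref{T:Alphabet} (Fixed alphabet)}
Put $\delta=\eps/4$, $\rho=R+\delta$, $\ell=\lceil1/\delta\rceil$, and $\Sigma=\{0,1\}^\ell$.
Fix a power $\eta\leqslant\delta/2$ of $1/2$. Let $n$ run over large powers of $4$.

\smallskip
\emph{The outer code.} Fix a power $m$ of $2$ which is large enough for Theorem~\ref{T:Folded}
with $\ell$ words and with $\eta/2$ in place of $\eps$. Take the folded code of length $n$ with $q=2mn$,
a primitive element $\gamma$, and $k=(1-\eta)mn$. It is list recoverable in space $O(\log n)$
from $\ell$ words and $(1-\eta/2)n$ agreements.
Its symbols, padded with zeros, are viewed as elements of $\Sigma^{b_0}$, where $b_0=\lceil m\log_2q/\ell\rceil$.

\smallskip
\emph{The permutations.} By the theorem of Margulis and Gabber--Galil, see \cite[Theorem 8.2]{hlw}, there are
eight explicit affine permutations of $X=(\Z/\sqrt{n}\,\Z)^2$ whose average has $L^2$ norm at most $5\sqrt2/8<1$
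on real functions of mean zero. Taking all their products of a suitable fixed length, we get a fixed number of permutations
$\pi_1$, \ldots, $\pi_\Delta$ of $X$ for which this norm is at most $\delta\eta/2$.
They are computable in space $O(\log n)$. We identify $X$ with the set of positions of the outer code.

\smallskip
\emph{The inner code.} Let $b$ be the least multiple of $\Delta$ with $b\geqslant b_0/\rho$. Then $b=O(\log n)$.
For $y\in\Sigma^b$ let $B(y)$ be the set of words which agree with $y$ in at least $(\rho+2\delta)b$ positions. We have
\begin{equation*}
|B(y)|\leqslant2^b\,|\Sigma|^{(1-\rho-2\delta)b}\leqslant|\Sigma|^{(1-\rho-\delta)b}.
\end{equation*}
Identify $\Sigma^b$ with the field of $2^{\ell b}$ elements, and let $S$ be a polynomial of degree at most $\ell$ over this field.
For $v\in\Sigma^{b_0}$ let $\iota(v)\in\Sigma^b$ consist of $v$ followed by the first $b-b_0$ letters of
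the value of $S$ at the element $(v,0,\dots,0)$. The map $\iota$ is injective.
If $S$ is chosen uniformly at random, then the appended parts for any $\ell+1$ distinct $v$ are uniform and independent. Moreover,
\begin{equation*}
\sum_v\Pr\big[\iota(v)\in B(y)\big]=|B(y)|\,|\Sigma|^{b_0-b}\leqslant|\Sigma|^{-\delta b}.
\end{equation*}
So the probability that some $B(y)$ contains $\ell+1$ values of $\iota$ is at most $|\Sigma|^{b-\delta b(\ell+1)}<1$.
We take the first $S$ for which every $B(y)$ contains at most $\ell$ values of $\iota$.
It is found by exhaustive search in space $O(\log n)$, since $S$, $y$ and $v$ occupy $O(\log n)$ bits.

\smallskip
\emph{Encoding.} Encode the message by the outer code, and apply $\iota$ to each symbol. This gives blocks $c_u\in\Sigma^b$, $u\in X$.
The final codeword has the alphabet $\Sigma^\Delta$ and $N=nb/\Delta$ positions $(x,t)$, where $x\in X$, $0\leqslant t<b/\Delta$.
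For $1\leqslant j\leqslant\Delta$, the letter number $t\Delta+j$ of $c_u$ is placed in slot $j$ of the position $(\pi_j(u),t)$.
This map is injective and computable in space $O(\log N)$.
As $n$ grows, the rate $k\log_2q/(nb\ell)$ tends to $(1-\eta)\rho\geqslant R+\delta/2$. So it is at least $R$ for large $n$.

\smallskip
\emph{Decoding.} We undo the redistribution in the received word, and obtain blocks $y_u\in\Sigma^b$.
For each $u$ we list, by exhaustive search, the at most $\ell$ outer symbols $v$ with $\iota(v)\in B(y_u)$.
These lists, completed arbitrarily to length $\ell$, form $\ell$ words, to which we apply Theorem~\ref{T:Folded}.

It remains to check that no solution is missed. Let a codeword agree with the received word in a fraction
$\alpha\geqslant R+\eps$ of positions. Let $\varphi(x)\in[0,1]$ be the fraction of those $t$ for which $(x,t)$ is a position of agreement.
The mean of $\varphi$ is $\alpha$. The blocks $c_u$ and $y_u$ agree in a fraction of letters which is at least
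\begin{equation*}
\Phi(u)=\frac{1}{\Delta}\sum_{j=1}^\Delta\varphi(\pi_j(u)).
\end{equation*}
By the choice of the permutations and the Cauchy--Schwarz inequality, the mean of $|\Phi-\alpha|$ is at most $\delta\eta/2$.
By Markov's inequality, $\Phi(u)\geqslant\alpha-\delta\geqslant\rho+2\delta$ for at least $(1-\eta/2)n$ values of $u$.
For these $u$ we have $c_u\in B(y_u)$, so the correct outer symbol is listed.
Thus, the message is among the candidates returned by Theorem~\ref{T:Folded}. \qed

\section{Conclusions}
Theorems~\ref{T1} and \ref{T2} place the interpolation stage of algebraic decoding in deterministic logarithmic space,
in every characteristic, for any fixed number of congruences and unknown polynomials.
For Reed--Solomon codes over fields of polynomial size, Theorems~\ref{T:Unique} and \ref{T:List} give unique decoding
up to half the minimum distance, and list decoding up to any fixed distance from the Johnson radius.
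Theorems~\ref{T:Folded} and \ref{T:Alphabet} give list decoding up to any fixed distance from capacity,
for folded Reed--Solomon codes and for codes over a fixed alphabet.
The constants depend on this distance. We do not obtain logarithmic space when the distance tends to zero with the length,
nor almost linear running time.

\end{document}
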